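\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\Dir}{\mathcal{D}}

\begin{document}

\title[Strict Yang-Yau inequality]{A short proof of the strict Yang-Yau inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1980 P.~C.~Yang and S.-T.~Yau estimated the first Laplace eigenvalue of a closed orientable surface of unit area by a function of its genus $\gamma$. In 2019 M.~Karpukhin showed that their estimate is never sharp for $\gamma>2$. We give a short proof of this theorem. It uses no minimal surfaces, no moduli spaces of curves and no existence theory for maximal metrics. Its ingredients are three explicit test functions, a pigeonhole argument for coverings of the sphere and the classical count of pencils on a single Riemann surface.
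\end{abstract}

\maketitle

\section{Introduction}

\subsection{Yang-Yau inequality}
Let $M$ be a closed connected orientable surface of genus $\gamma$. For a Riemannian metric $g$ on $M$ we write $\lambda_1(M,g)$ for the smallest positive eigenvalue of the non-negative Laplacian $\Delta_g$, and we set
$$
\Lambda_1(M)=\sup_g\,\lambda_1(M,g)\area_g(M).
$$
The inequality of Yang and Yau~\cite{YY}, in the form pointed out by El~Soufi and Ilias~\cite{ESI}, reads
\begin{equation}
\label{YY:ineq}
\Lambda_1(M)\leqslant 8\pi d_\gamma,\qquad d_\gamma=\left[\frac{\gamma+3}{2}\right],
\end{equation}
with square brackets standing for the integer part. It is an equality for $\gamma=0$ by the work of Hersch~\cite{Hersch} and for $\gamma=2$ by the work of Nayatani and Shoda~\cite{NS}. The purpose of this paper is to give a simple proof of the following result.

\begin{theorem}[Karpukhin~\cite{K1}]
\label{main:thm}
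If $\gamma>2$, then
$$
\Lambda_1(M)<8\pi\left[\frac{\gamma+3}{2}\right].
$$
\end{theorem}

\subsection{Discussion}
The proof in~\cite{K1} develops an argument of Ros~\cite{Ros1}, which covers $\gamma=4$. It starts from a metric that attains the bound~\eqref{YY:ineq}. Such a metric is induced by a holomorphic map $\phi$ to the sphere of index one, and by a theorem of Montiel and Ros~\cite{MR} the pencil of $\phi$ is the only one of its degree. This is impossible in odd genus. In even genus the pencil is exhibited as a limit of two distinct pencils, using the smoothness of the space of pencils over the moduli space of curves. A criterion of Coppens and the Weierstrass representation then produce a branched multivalued minimal immersion into $\mathbb{R}^3$ with Gauss map $\phi$, and an index estimate for such immersions gives a contradiction. To pass from individual metrics to the supremum one needs, in addition, the existence theory for maximal metrics, see~\cite{Petrides,KPS}.

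Explicit improvements of~\eqref{YY:ineq} were later obtained from holomorphic curves in $\mathbb{CP}^n$ by Ros~\cite{Ros2,Ros3} and by Karpukhin and Vinokurov~\cite{KV}. The bounds of~\cite{KV} imply Theorem~\ref{main:thm} unless $\gamma=4,6,8,10,14$. Our proof covers all $\gamma>2$ but, like that of~\cite{K1}, gives no explicit gap.

\subsection{Outline of the proof}
We keep two ideas from~\cite{K1}: the reduction to maps of index one, and the role of the number $h^0(2P)$, where $P$ is the polar divisor of $\phi$. There are three steps.
\begin{itemize}
\item[1)] If~\eqref{YY:ineq} is sharp, then some surface of genus at most $\gamma$ carries a map of index one and degree $d_\gamma$. To see this we take a limit of branched coverings instead of a limit of metrics. This is elementary, because a sphere with holes has finitely many coverings of a given degree.
\item[2)] A map of index one satisfies $h^0(2P)\leqslant 3$. This is a direct computation with the test functions~\eqref{V:def}, and it replaces all of the minimal surface theory.
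\item[3)] By the Riemann-Roch theorem, the genus is then exactly $2d_\gamma-2$ and the pencil of $\phi$ has multiplicity one. Since this pencil is unique, we contradict Castelnuovo's count of pencils. The complex structure is never deformed in this step.
\end{itemize}
Beyond basic facts on Riemann surfaces and Sobolev spaces, we quote only Hersch's centering lemma and the textbook results collected in Theorem~\ref{BN:thm}.

\subsection*{Plan of the paper}
Section~\ref{prelim:sec} fixes the notation, states the quoted results and carries out step 2). Steps 1) and 3) occupy Section~\ref{proof:sec}.

\section{Preliminaries}
\label{prelim:sec}

In this section $\Sigma$ is a compact connected Riemann surface of genus $\gamma(\Sigma)$.

\subsection{Algebraic geometry}
For a divisor $D$ on $\Sigma$ let $H^0(D)$ be the space of meromorphic functions $f$ with $(f)\geqslant -D$, and let $H^0(K-D)$ be the space of meromorphic $1$-forms $\omega$ with $(\omega)\geqslant D$. Their complex dimensions are related by the Riemann-Roch theorem,
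\begin{equation}
\label{RR:eq}
h^0(K-D)=h^0(D)-\deg D+\gamma(\Sigma)-1.
\end{equation}
The classes of divisors of degree $d$ with $h^0(D)\geqslant 2$ are the points of the Brill-Noether scheme $W^1_d\subset\Pic^d(\Sigma)$. The following facts hold for every $\Sigma$, with no genericity assumption.

\begin{theorem}
\label{BN:thm}
Let $d\geqslant 2$.
\begin{itemize}
\item[(a)] If $\gamma(\Sigma)\leqslant 2d-2$, then $\Sigma$ carries a non-constant meromorphic function of degree at most $d$.
\item[(b)] If $\gamma(\Sigma)=2d-2$ and $W^1_d$ is finite, then the number of its points, counted with multiplicity, is the Catalan number $\frac{(2d-2)!}{d!\,(d-1)!}$.
\item[(c)] If $\deg D=d$ and $h^0(D)=2$, then the Zariski tangent space to $W^1_d$ at $[D]$ is dual to the cokernel of the multiplication map
$$
H^0(D)\otimes H^0(K-D)\to H^0(K).
$$
In particular, if this map is onto, then $[D]$ is an isolated point of multiplicity one.
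\end{itemize}
\end{theorem}

Parts (a) and (b) are cases of the theorem of Kempf and Kleiman-Laksov~\cite{KL}, and the number in (b) goes back to Castelnuovo; see~\cite[Chapter V, (1.1)--(1.3), and Chapter VII, (4.4)]{ACGH}. Part (c) is~\cite[Chapter IV, (4.2)]{ACGH}.

\subsection{Holomorphic maps of index one}
Let $g$ be a smooth conformal metric on $\Sigma$. The Dirichlet integral $\Dir(u)=\int|\nabla u|^2\,dv_g$ of a scalar or vector-valued function is the same for all such $g$. A holomorphic map $\phi\colon\Sigma\to\Sp\subset\mathbb{R}^3$ of degree $d\geqslant1$ satisfies
\begin{equation}
\label{holo:eq}
\Delta_g\phi=|\nabla\phi|^2\phi,\qquad \phi^*g_{\Sp}=\tfrac12|\nabla\phi|^2g,\qquad \Dir(\phi)=8\pi d.
\end{equation}
Let $dv_\phi=\frac12|\nabla\phi|^2dv_g$ be the pullback of the area measure of $\Sp$. Its total mass is $4\pi d$.

\begin{definition}
The map $\phi$ has {\em index one} if for all $u\in C^\infty(\Sigma)$
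\begin{equation}
\label{ind:ineq}
\Dir(u)\geqslant 2\int_\Sigma|u|^2\,dv_\phi-\frac{1}{2\pi d}\left|\int_\Sigma u\,dv_\phi\right|^2.
\end{equation}
\end{definition}

This says that the Schr\"odinger operator $\Delta_g-|\nabla\phi|^2$ has a single negative eigenvalue, so the terminology agrees with~\cite{MR,K1}. Summing over components, we may use~\eqref{ind:ineq} for functions with values in $\mathbb{R}^3$ or $\mathbb{C}^3$. A function that gives equality minimizes the difference of the two sides and so solves the Euler-Lagrange equation. Thus, for $\phi$ of index one,
\begin{equation}
\label{equality:eq}
\int_\Sigma u\,dv_\phi=0\ \text{ and }\ \Dir(u)\leqslant2\int_\Sigma|u|^2\,dv_\phi\quad\Longrightarrow\quad \Delta_gu=|\nabla\phi|^2u.
\end{equation}

We use Hersch's lemma~\cite{Hersch,LY} in the following form. If $\psi\colon\Sigma\to\Sp$ is a non-constant holomorphic map and $\mu$ is a measure on $\Sigma$ with smooth non-negative density, then $\int\sigma\circ\psi\,d\mu=0$ for some M\"obius transformation $\sigma$ of $\Sp$.

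\subsection{Test functions}
Stereographic projection turns $\phi$ into a meromorphic function $w=x+iy$. We denote its polar divisor by $P$, so that $\deg P=d$.

\begin{proposition}
\label{h0:prop}
If $\phi$ has index one, then $h^0(2P)\leqslant3$.
\end{proposition}

\begin{proof}
Put $\rho=1+|w|^2$. Outside a finite set, $w$ is a local coordinate on $\Sigma$ and $dv_\phi=4\rho^{-2}dx\,dy$. To $f\in H^0(2P)$ we assign the $\mathbb{C}^3$-valued function
\begin{equation}
\label{V:def}
V=\frac{f}{\rho^2}\left(1,\sqrt2\,\bar w,\bar w^2\right).
\end{equation}
It is smooth on all of $\Sigma$. Indeed, near a pole of $w$ the functions $\zeta=1/w$ and $f\zeta^2$ are holomorphic, and $V=f\zeta^2(1+|\zeta|^2)^{-2}(\bar\zeta^2,\sqrt2\,\bar\zeta,1)$.

We have $|V|^2=|f|^2\rho^{-2}$ and
$$
V_{\bar w}=\frac{f}{\rho^3}\left(-2w,\sqrt2\,(1-|w|^2),2\bar w\right),\qquad |V_{\bar w}|^2=\frac{2|f|^2}{\rho^4}=\frac{2|V|^2}{\rho^2}.
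$$
The form $\sum_j dV^j\wedge d\bar V^j=(|V_w|^2-|V_{\bar w}|^2)\,dw\wedge d\bar w$ is exact, so its integral vanishes. Hence
$$
\Dir(V)=2\int_\Sigma\left(|V_w|^2+|V_{\bar w}|^2\right)dx\,dy=4\int_\Sigma|V_{\bar w}|^2\,dx\,dy=2\int_\Sigma|V|^2\,dv_\phi.
$$

It suffices to show that the complex linear map $f\mapsto\int V\,dv_\phi\in\mathbb{C}^3$ is injective. If $f$ is in its kernel, then~\eqref{equality:eq} applies to $V$. For the first component $u=f\rho^{-2}$ the resulting equation reads
$$
0=u_{w\bar w}+\frac{2u}{\rho^2}=\frac{2w}{\rho^4}\left(2\bar wf-\rho f_w\right).
$$
Thus $2\bar wf=\rho f_w$. Differentiating in $\bar w$ we get $2f=wf_w$. Substituting this back gives $|w|^2f_w=\rho f_w$, so $f_w=0$ and $f=0$.
\end{proof}

\begin{remark}
Up to a linear change of coordinates in $\mathbb{C}^3$, the function $V$ is the holomorphic vector field $f\partial_w$ along $\phi$. When the minimal immersion of~\cite{K1} exists, the real parts of these fields are the test functions built in~\cite{Ros1,K1} from harmonic $1$-forms. The point of~\eqref{V:def} is that the immersion drops out of the formula. Jacobi fields also serve as test functions in~\cite[Section 3]{K2}, for harmonic maps defined on $\Sp$ and $\mathbb{RP}^2$.
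\end{remark}

\section{Proof of Theorem~\ref{main:thm}}
\label{proof:sec}

The theorem is a consequence of two propositions.

\begin{proposition}
\label{limit:prop}
If $\Lambda_1(M)\geqslant8\pi d_\gamma$, then there exist a compact connected Riemann surface $\Sigma$ with $\gamma(\Sigma)\leqslant\gamma$ and a holomorphic map $\phi\colon\Sigma\to\Sp$ of index one and degree $d_\gamma$.
\end{proposition}

\begin{proposition}
\label{genus:prop}
If $\phi\colon\Sigma\to\Sp$ has index one and degree $d\geqslant3$, then $\gamma(\Sigma)\geqslant2d-1$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main:thm}]
For $\gamma>2$ we have $d_\gamma\geqslant3$. If the theorem failed, the two propositions would give $\gamma\geqslant\gamma(\Sigma)\geqslant2d_\gamma-1\geqslant\gamma+1$.
\end{proof}

\subsection{Proof of Proposition~\ref{limit:prop}}
Write $d=d_\gamma$. Choose metrics $g_n$ of unit area on $M$ such that $\lambda_n:=\lambda_1(M,g_n)\geqslant8\pi d-1/n$, and let $dv_n$ be their area measures. By the variational principle the symmetric form
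$$
Q_n(u,v)=\int_M\langle\nabla u,\nabla v\rangle\,dv_n-\lambda_n\left(\int_Mu\cdot v\,dv_n-\int_Mu\,dv_n\cdot\int_Mv\,dv_n\right)
$$
satisfies $0\leqslant Q_n(u,u)\leqslant\Dir(u)$, both for real and for $\mathbb{R}^3$-valued functions. Theorem~\ref{BN:thm}(a) and Hersch's lemma provide non-constant holomorphic maps $\phi_n\colon(M,g_n)\to\Sp$ of degree at most $d$ with $\int\phi_n\,dv_n=0$. Then
$$
0\leqslant Q_n(\phi_n,\phi_n)=8\pi\deg\phi_n-\lambda_n\leqslant 1/n,
$$
so that $\deg\phi_n=d$ and $\lambda_n\to8\pi d$.

Let $u\in C^\infty(M)$. Since $|\phi_n|=1$, we have
$$
\langle\nabla\phi_n,\nabla(u\phi_n)\rangle=u|\nabla\phi_n|^2,\qquad |\nabla(u\phi_n)|^2=|\nabla u|^2+u^2|\nabla\phi_n|^2.
$$
The Cauchy-Schwarz inequality for $Q_n(\phi_n,u\phi_n)$ therefore gives
\begin{equation}
\label{stab:ineq}
\left(2\int_Mu\,dv_{\phi_n}-\lambda_n\int_Mu\,dv_n\right)^2\leqslant\frac1n\left(\Dir(u)+2\int_Mu^2\,dv_{\phi_n}\right).
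\end{equation}
This way of comparing the two measures is due to Karpukhin, Nahon, Polterovich and Stern~\cite{KNPS}.

\smallskip
{\em The limit covering.} By the Riemann-Hurwitz formula, $\phi_n$ has at most $2\gamma+2d-2$ critical values. Along a subsequence they converge to the points of a finite set $Z\subset\Sp$. Let $S_r$ be the complement of the closed discs of radius $r$ centered at the points of $Z$, and fix a small $r_0$ for which these discs are disjoint. For each $0<r\leqslant r_0$ and all large $n$, the map $\phi_n$ is an unbranched $d$-sheeted covering over $S_r$, possibly disconnected. Since $\pi_1(S_{r_0})$ is finitely generated, $S_{r_0}$ has finitely many $d$-sheeted coverings up to isomorphism. Passing to a further subsequence, we assume that all $\phi_n$ define the same covering of $S_{r_0}$.

The inclusions $S_{r_0}\subset S_r\subset\Sp\setminus Z$ are homotopy equivalences. Hence this covering extends to $S_r$ and to $\Sp\setminus Z$, uniquely up to isomorphism. Filling in the punctures, we obtain a compact, possibly disconnected, Riemann surface $\Sigma$ and a holomorphic branched covering $\phi\colon\Sigma\to\Sp$ of degree $d$. By the uniqueness of the extension, for each $0<r\leqslant r_0$ and all large $n$ there is a biholomorphism
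$$
\iota_n\colon\phi^{-1}(S_r)\to\phi_n^{-1}(S_r)\subset (M,g_n),\qquad \phi_n\circ\iota_n=\phi.
$$

\smallskip
{\em The index and the genus.} Suppose that $u\in C^\infty(\Sigma)$ vanishes near the finite set $\phi^{-1}(Z)$. Then $u$ is supported in some $\phi^{-1}(S_r)$, and for large $n$ we define $u_n\in C^\infty(M)$ as $u\circ\iota_n^{-1}$ extended by zero. For every $k\geqslant1$ we have $\Dir(u_n^k)=\Dir(u^k)$ and $\int u_n^k\,dv_{\phi_n}=\int u^k\,dv_\phi$. Applying~\eqref{stab:ineq} to $u_n$ and to $u_n^2$ we find
$$
\int_Mu_n^k\,dv_n\to\frac{1}{4\pi d}\int_\Sigma u^k\,dv_\phi,\qquad k=1,2.
$$
Consequently, the inequality $Q_n(u_n,u_n)\geqslant0$ becomes~\eqref{ind:ineq} in the limit. Points have zero capacity, so the functions $u$ under consideration are dense in $W^{1,2}(\Sigma)$. Thus~\eqref{ind:ineq} holds for all $u\in C^\infty(\Sigma)$.

For the characteristic function of a component on which $\phi$ has degree $d'$, inequality~\eqref{ind:ineq} reads $0\geqslant8\pi d'(1-d'/d)$. Hence $d'=d$, the surface $\Sigma$ is connected, and $\phi$ has index one. Finally, $\phi^{-1}(S_{r_0})$ is $\Sigma$ with finitely many disjoint discs removed. It embeds in $M$, and therefore $\gamma(\Sigma)\leqslant\gamma$.\qed

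\subsection{Uniqueness of the pencil}
The next statement is due to Montiel and Ros~\cite{MR}; see also~\cite[Proposition 3.4]{CKM}. We recall the short argument for completeness.

\begin{proposition}
\label{unique:prop}
Let $\phi\colon\Sigma\to\Sp$ have index one and degree $d$. Then every non-constant holomorphic map $\psi\colon\Sigma\to\Sp$ of degree at most $d$ equals $\sigma\circ\phi$ for a M\"obius transformation $\sigma$.
\end{proposition}

\begin{proof}
By Hersch's lemma we may assume that $\int\psi\,dv_\phi=0$. Since
$$
\Dir(\psi)\leqslant8\pi d=2\int_\Sigma|\psi|^2\,dv_\phi,
$$
implication~\eqref{equality:eq} yields $\Delta_g\psi=|\nabla\phi|^2\psi$. Comparing with~\eqref{holo:eq} for $\psi$, we get $|\nabla\psi|=|\nabla\phi|$, that is, $\psi^*g_{\Sp}=\phi^*g_{\Sp}$. A local branch of $\psi\circ\phi^{-1}$ is then an orientation preserving isometry between two small discs in $\Sp$, so it is the restriction of a rotation $\sigma$. By the identity theorem, $\psi=\sigma\circ\phi$ on $\Sigma$.
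\end{proof}

\subsection{Proof of Proposition~\ref{genus:prop}}
Suppose that $\gamma(\Sigma)\leqslant2d-2$. Proposition~\ref{h0:prop} and formula~\eqref{RR:eq} give
$$
0\leqslant h^0(K-2P)=h^0(2P)-2d+\gamma(\Sigma)-1\leqslant\gamma(\Sigma)-(2d-2)\leqslant 0.
$$
Hence $\gamma(\Sigma)=2d-2$ and $H^0(K-2P)=0$.

We claim that $[P]$ is the only point of $W^1_d$. Let $D$ be an effective divisor of degree $d$ and let $\psi\in H^0(D)$ be non-constant. By Proposition~\ref{unique:prop}, $\psi$ is a M\"obius transform of $w$. In particular it has degree $d$, so its polar divisor is $D$. Thus $D$ is a fibre of $w$ and $[D]=[P]$. If $D=P$, the M\"obius transformation fixes $\infty$, which shows that $H^0(P)$ has basis $1,w$.

Next we compute the multiplicity of $[P]$, by the classical base-point-free pencil trick. In the basis $1,w$ the multiplication map of Theorem~\ref{BN:thm}(c) is
$$
H^0(K-P)\oplus H^0(K-P)\to H^0(K),\qquad(\alpha,\beta)\mapsto\alpha+w\beta.
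$$
If $\alpha+w\beta=0$, then the holomorphic form $\beta=-\alpha/w$ vanishes on $2P$, so $\beta=0$ and $\alpha=0$. By~\eqref{RR:eq} we have $h^0(K-P)=d-1$, so both the source and the target have dimension $2d-2$. The map is therefore onto, and $[P]$ has multiplicity one.

Theorem~\ref{BN:thm}(b) now gives
$$
\frac{(2d-2)!}{d!\,(d-1)!}=1.
$$
This is false for $d\geqslant3$, as the left-hand side equals $2$ for $d=3$ and increases with $d$.\qed

\begin{remark}
The assumption $d\geqslant3$ enters only in the last line. For $d=2$ the Catalan number equals $1$, in agreement with the sharpness of~\eqref{YY:ineq} in genus two.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ACGH} E.~Arbarello, M.~Cornalba, P.~A.~Griffiths, J.~Harris, {\em Geometry of algebraic curves, Vol.~I}. Grundlehren Math. Wiss. 267, Springer, 1985.

\bibitem{CKM} D.~Cianci, M.~Karpukhin, V.~Medvedev, On branched minimal immersions of surfaces by first eigenfunctions. {\em Ann. Global Anal. Geom.} 56 (2019), 667--690.

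\bibitem{ESI} A.~El Soufi, S.~Ilias, Le volume conforme et ses applications d'apr\`es Li et Yau. {\em S\'eminaire de Th\'eorie Spectrale et G\'eom\'etrie}, Institut Fourier, 1983--1984.

\bibitem{Hersch} J.~Hersch, Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes. {\em C. R. Acad. Sci. Paris S\'er. A-B} 270 (1970), A1645--A1648.

\bibitem{K1} M.~Karpukhin, On the Yang-Yau inequality for the first Laplace eigenvalue. {\em Geom. Funct. Anal.} 29 (2019), 1864--1885. arXiv:1902.03473.

\bibitem{K2} M.~Karpukhin, Index of minimal spheres and isoperimetric eigenvalue inequalities. {\em Invent. Math.} 223 (2021), 335--377. arXiv:1905.03174.

\bibitem{KNPS} M.~Karpukhin, M.~Nahon, I.~Polterovich, D.~Stern, Stability of isoperimetric inequalities for Laplace eigenvalues on surfaces. arXiv:2106.15043.

\bibitem{KPS} M.~Karpukhin, R.~Petrides, D.~Stern, Existence of metrics maximizing the first Laplace eigenvalue on closed surfaces. arXiv:2505.05293.

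\bibitem{KV} M.~Karpukhin, D.~Vinokurov, The first eigenvalue of the Laplacian on orientable surfaces. {\em Math. Z.} 301 (2022), 2733--2746. arXiv:2106.00627.

\bibitem{KL} S.~L.~Kleiman, D.~Laksov, Another proof of the existence of special divisors. {\em Acta Math.} 132 (1974), 163--176.

\bibitem{LY} P.~Li, S.-T.~Yau, A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces. {\em Invent. Math.} 69 (1982), 269--291.

\bibitem{MR} S.~Montiel, A.~Ros, Schr\"odinger operators associated to a holomorphic map. In {\em Global differential geometry and global analysis (Berlin, 1990)}, Lecture Notes in Math. 1481, Springer, 1991, 147--174.

\bibitem{NS} S.~Nayatani, T.~Shoda, Metrics on a closed surface of genus two which maximize the first eigenvalue of the Laplacian. {\em C. R. Math. Acad. Sci. Paris} 357 (2019), 84--98.

\bibitem{Petrides} R.~Petrides, Existence and regularity of maximal metrics for the first Laplace eigenvalue on surfaces. {\em Geom. Funct. Anal.} 24 (2014), 1336--1376.

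\bibitem{Ros1} A.~Ros, One-sided complete stable minimal surfaces. {\em J. Differential Geom.} 74 (2006), 69--92.

\bibitem{Ros2} A.~Ros, On the first eigenvalue of the Laplacian on compact surfaces of genus three. arXiv:2010.14857.

\bibitem{Ros3} A.~Ros, First eigenvalue of the Laplacian on compact surfaces for large genera. arXiv:2211.15172.

\bibitem{YY} P.~C.~Yang, S.-T.~Yau, Eigenvalues of the Laplacian of compact Riemann surfaces and minimal submanifolds. {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 7 (1980), 55--63.

\end{thebibliography}

\end{document}
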